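\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Ex}[The]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf $m$-Positivity, Lelong Numbers and Regularisation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

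\noindent{\small{\bf Abstract.} We prove a Demailly-type regularisation theorem for $m$-semi-positive $(1,1)$-currents on compact Hermitian manifolds, for every $m$ and with no assumption on the cohomology class. The loss of positivity is bounded by the Lelong number times a curvature term, and Lelong numbers carried by a set of zero $2m$-dimensional Hausdorff measure cause no loss. Both the exponent $2m$ and, for K\"ahler metrics, the coefficient of the loss are optimal. The global regularisation theorem of Dinew and Popovici is a special case. For $m=n-1$ on a compact K\"ahler $n$-fold, we also obtain approximants with logarithmic poles along divisors and arbitrarily small loss, together with a criterion of Nakai--Moishezon type.}

\section{Introduction}

This paper is about approximating the currents defined below. The corresponding class of functions was studied by Dieu [Die06], Verbitsky [Ver10] and Harvey and Lawson [HL13a]. Our terminology is that of Dinew and Popovici [DP25a].

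\begin{Def}
Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, with geodesic distance $d$, and let $m\in\{1,\dots,n\}$.

(i) A real $(1,1)$-current $T$ is {\bf $m$-semi-positive}, written $T\geq_m0$, if $T\wedge\omega^{m-1}$ is strongly semi-positive. It is {\bf $m$-positive}, written $T>_m0$, if $T-\delta\omega\geq_m0$ for some $\delta>0$.

(ii) For a continuous real $(1,1)$-form $\chi$, we denote by $P_m(\chi)$ the set of integrable functions $\varphi:X\to\R\cup\{-\infty\}$ with $\chi+\ddb\varphi\geq_m0$, normalised as usual by $\varphi(x)=\operatorname{ess\,lim\,sup}_{y\to x}\varphi(y)$.

(iii) The {\bf Lelong number} of $\varphi\in P_m(\chi)$ at $x$ is
$$\nu(\varphi,x):=\liminf_{y\to x}\frac{\varphi(y)}{\log d(x,y)^2}\in[0,+\infty].$$
\end{Def}

Dinew and Popovici proved in [DP25a, Theorem 1.6] that, if $\chi$ is smooth, closed and {\it $m$-positive}, every $\varphi\in P_m(\chi)$ is a decreasing limit of smooth elements of $P_m(\chi)$. Their proof uses an equation solved by Cheng and Xu [ChX25] and follows the approach of Lu and Nguyen [LN15]. The case $m=1$ is treated in [BK07].

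When $m=1$, Demailly's theorems [Dem82], [Dem92], [Dem94] apply to {\it every} class, at the cost of a loss of positivity controlled by the Lelong numbers. We know of no such result for $1<m<n$. In that range, an $m$-semi-positive current need not be bounded below by any smooth form. Its Lelong numbers may be infinite, need not be upper semi-continuous, and do not obey Siu's analyticity theorem (Remark \ref{Rem:examples}).

\vspace{1ex}

In \S\ref{section:regularisation} we remove the assumption on $\chi$ for all $m$. Let $\Theta$ and $\Tor$ be the curvature and the torsion of the Chern connection of $\omega$. For a unit vector $v\in T^{1,0}_xX$, define a real $(1,1)$-form $K_v$ at $x$ by
$$K_v(\xi):=\langle\Theta(\xi,\bar\xi)v,v\rangle-|\Tor(\xi,v)|^2,\qquad \xi\in T^{1,0}_xX.$$
If $\omega$ is K\"ahler, this is the bisectional curvature. We call a continuous real $(1,1)$-form $u$ {\bf admissible} if $u>_m0$ and $K_v+u\geq_m0$ for all $x$ and $v$. Every large multiple of $\omega$ is admissible. We write $\Hc^s$ for the $s$-dimensional Hausdorff measure.

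\begin{The}\label{The:main}
Let $\chi$ be any continuous real $(1,1)$-form on $(X,\omega)$ and let $\varphi\in P_m(\chi)$. Fix an admissible form $u$ and a constant $c>0$ such that $\chi+cu\geq_m0$. Let $\lambda:X\to[0,\infty)$ be a continuous function such that
$$\min\{\nu(\varphi,x),\,c\}\leq\lambda(x)\qquad\mbox{for }\Hc^{2m}\mbox{-almost every }x\in X.$$
Then there are $C^\infty$ functions $\varphi_j$, $j\geq 1$, such that:

(i) $\chi+\ddb\varphi_j\geq_m-\lambda u-\frac1j\,\omega$ on $X$;

(ii) $\varphi_j(x)$ decreases to $\varphi(x)$ for every $x\in X$.
\end{The}

For $m=1$ and $\omega$ K\"ahler, one recovers Demailly's smooth regularisation by letting $\lambda$ decrease to $\nu(\varphi,\cdot)$. For every $m<n$, Example \ref{Ex:sharp} shows that the term $\lambda u$ cannot be replaced by $\theta\lambda u$ with $\theta<1$, and that exceptional sets of {\it finite} $\Hc^{2m}$-measure cannot be allowed. The theorem of Dinew and Popovici is the case $\psi=0$ of the following consequence.

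\begin{Cor}\label{Cor:lossless}
Suppose that some $\psi\in P_m(\chi)$ satisfies $\chi+\ddb\psi>_m0$ and $\nu(\psi,\cdot)=0$ $\Hc^{2m}$-almost everywhere (for instance, $\psi$ may be bounded). Then every $\varphi\in P_m(\chi)$ is the decreasing limit of $C^\infty$ functions $\varphi_j$ with $\chi+\ddb\varphi_j>_m0$.
\end{Cor}

In \S\ref{section:divisors} we turn to the stronger form of Demailly's theorem, in which the loss is arbitrarily small and the approximants have analytic singularities. We prove it for $m=n-1$. For a prime divisor $D$, let $s_D$ be the canonical section of $\mathcal O(D)$, a bundle that we equip with a smooth Hermitian metric.

\begin{The}\label{The:divisors}
Let $\omega$ be K\"ahler, $n\geq2$, $\chi$ smooth and closed, and $\varphi\in P_{n-1}(\chi)$. Put $T:=\chi+\ddb\varphi$.

(i) For every prime divisor $D$, one has $\one_DT=2\pi a_D[D]$ with a constant $a_D\geq0$. The divisors with $a_D>0$ form a finite or countable family $(D_j)$.

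(ii) There are $C^\infty$ functions $\psi_k$ and numbers $\eps_k\to0$ such that the functions
$$\varphi_k:=\psi_k+\sum_{j\leq k}a_{D_j}\log|s_{D_j}|^2$$
decrease pointwise to $\varphi$, and the smooth forms $\chi+\ddb\varphi_k-2\pi\sum_{j\leq k}a_{D_j}[D_j]$ are $\geq_{n-1}-\eps_k\,\omega$.
\end{The}

The same proof identifies the classes to which the theorem of [DP25a] applies when $m=n-1$.

\begin{Cor}\label{Cor:NM}
Let $\omega$ be K\"ahler, $n\geq2$, and $\chi$ smooth and closed. The class $[\chi]$ contains a smooth $(n-1)$-positive form if and only if it contains an $(n-1)$-positive current and $\int_D\chi\wedge\omega^{n-2}>0$ for every prime divisor $D$.
\end{Cor}

Numerical criteria for the G{\aa}rding cones of Hessian equations are proved in [FZZ26] and [FLZZ26]. Those cones differ from the one considered here, and the currents regularised in [FLZZ26] are bounded below by a smooth form. The cones of [DP25b] are also different, since their potentials have bidegree $(m-1,m-1)$.

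When $m=n$, one can take $\lambda=0$ in Theorem \ref{The:main}. Together with [Dem92] and Theorem \ref{The:divisors}, this gives approximation with analytic singularities and arbitrarily small loss for every $m$ on compact K\"ahler threefolds. We do {\it not} prove such an approximation for $2\leq m\leq n-2$, or for $m=n-1$ and non-K\"ahler $\omega$. We also do not know whether the torsion term in $K_v$ is needed. It is not when $m=1$, by [Dem94].

\vspace{1ex}

The proofs use no nonlinear equation. Our tool is a sup-convolution whose penalty is a slowly bending convex function of $\log d(x,y)^2$. Sup-convolutions, and the comparison of Hessians by parallel transport, come from viscosity theory ([CIL92], [AFS08]). The link between logarithmic slope and loss of positivity is due to Kiselman and Demailly. We pair the resulting functions with dual measures in the manner of Sullivan [Sul76] and Harvey and Lawson [HL83].

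In \S\ref{section:divisors} we add Lamari's separation argument [Lam99] and a Hodge index estimate of the kind used on surfaces by Buchdahl [Buc99] and by Forn{\ae}ss and Sibony [FS05]. The decomposition proved there is related to those of [CT23] and [DNN26] for $\partial\bar\partial$-closed currents, although our currents $R$ only satisfy $\partial\bar\partial R\wedge\omega^{n-2}=0$. The Hessian estimate for the sup-convolution is proved in the Appendix (\S\ref{section:Appendix}).

\section{$m$-semi-positivity and $m$-harmonic measures}

We identify real $(1,1)$-forms with Hermitian forms on $T^{1,0}X$, so that $|\xi|^2=\omega(\xi)$. The distance is normalised so that $d(x,y)^2=|y-x|^2_{\omega(x)}+O(|y-x|^3)$ in a chart. For a complex $m$-plane $W\subset T^{1,0}_xX$, let $\tr_W\alpha$ be the trace of $\alpha_{|W}$ with respect to $\omega_{|W}$.

By [DP25a, Lemma 1.2], a form $\alpha$ is $\geq_m0$ if and only if $\tr_W\alpha\geq0$ for all $W$. Likewise, a current $T$ is $\geq_m0$ if and only if $\tr_WT\geq0$ for all smooth local fields $W$ of $m$-planes. This is clear for $m=n$. For $m<n$, either condition forces $T$ to have measure coefficients, and both can then be read on the Radon--Nikodym derivative of $T$.

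In particular $\Lambda_\omega T\geq0$, so elements of $P_m(\chi)$ are quasi-subharmonic. The function $\nu=\nu(\varphi,\cdot)$ vanishes wherever $\varphi$ is finite. It is Borel, since $\{\nu>a\}$ is the union over large $k$ of the closed sets
$$\{x:\ \varphi(y)\leq(a+1/k)\log d(x,y)^2\ \mbox{ whenever }\ 0<d(x,y)<1/k\}.$$

\begin{Rem}\label{Rem:examples}
Let $m\geq2$ and let $\omega$ be the Euclidean metric of $\C^n$. The complex Hessian of $\log|\operatorname{Im}z|^2$ has eigenvalues proportional to $(-1,1,\dots,1)$. This function is $m$-plurisubharmonic, and its Lelong number is $1$ on $\R^n$ and $0$ elsewhere. The function $-|z|^{2-2m}$ is also $m$-plurisubharmonic, with infinite Lelong number at $0$. A convergent series of its translates can have $\nu=\infty$ on a dense set and $\nu=0$ almost everywhere.
\end{Rem}

The next two lemmas are standard. See [HL13b] for the first and [Ver10], [HLP20] for the second.

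\begin{Lem}\label{Lem:test}
Let $\varphi\in P_m(\chi)$. If $\tau$ is smooth near $y$, $\varphi\leq\tau$ near $y$ and $\varphi(y)=\tau(y)$, then $\chi+\ddb\tau\geq_m0$ at $y$.
\end{Lem}

\begin{proof}
Suppose that $\tr_W(\chi+\ddb\tau)<0$ at $y$, and extend $W$ to a smooth field. For small $\delta>0$, the elliptic operator $L:=(\tr_W+\delta\Lambda_\omega)\circ\ddb$ satisfies $L(\varphi-\tau)\geq\mbox{const}>0$ near $y$. For small $\delta'>0$, the function $\varphi-\tau-\delta'|z-y|^2$ is then $L$-subharmonic with a strict local maximum at $y$. This contradicts the maximum principle.
\end{proof}

A function is {\it semiconvex} if, in charts, it is locally the sum of a convex and a smooth function. By Alexandrov's theorem, such a function $\psi$ has a second-order expansion almost everywhere. We denote the resulting complex Hessian by $H_\psi$. One has $\ddb\psi\geq H_\psi\geq-C\omega$ as currents, for some constant $C$.

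\begin{Lem}\label{Lem:smoothing}
Let $\psi$ be semiconvex on $X$ and let $\beta$ be a continuous form with $\beta+H_\psi\geq_m0$ almost everywhere. For every $\delta>0$ there is $\psi'\in C^\infty(X)$ with $|\psi'-\psi|<\delta$ and $\beta+\delta\omega+\ddb\psi'\geq_m0$.
\end{Lem}

\begin{proof}
Choose $C$ such that $\gamma:=\beta+H_\psi+C\omega\geq0$. Then $\tr_W\gamma\geq mC$ almost everywhere. Work in a chart. Since $\gamma(z')$ is semi-positive, its trace on $W$ computed with $\omega(z)$ is at least $(1-o(1))mC$, uniformly as $|z-z'|\to0$. Averaging over $z'$, we see that the convolutions $\psi_r$ of $\psi$ satisfy $\beta+\ddb\psi_r\geq_m-o(1)\,\omega$ as $r\to0$. They also converge uniformly to $\psi$.

Cover $X$ by finitely many coordinate balls $B_a'\Subset B_a$. Choose smooth functions $\theta_a\leq0$, equal to $0$ on $B'_a$ and to $-1$ near $\partial B_a$. Fix a small $\eta>0$, and then local convolutions $\psi_{a,r}$ within $\eta/8$ of $\psi$ on $\overline{B}_a$. Let $\psi'$ be the regularised maximum, with parameter $\eta/4$, of the functions $\psi_{a,r}+\eta\theta_a$ (see [Dem97, I.5.18]). The $a$-th function does not contribute near $\partial B_a$, so $\psi'$ is smooth. At each point, $\ddb\psi'$ dominates a convex combination of the forms $\ddb(\psi_{a,r}+\eta\theta_a)$. It suffices to take $\eta$, and then $r$, small enough.
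\end{proof}

\subsection{Duality}

Let $G\to X$ be the bundle of complex $m$-planes in $T^{1,0}X$. For a finite positive measure $\mu$ on $G$, let $\bar\mu$ be its image on $X$. For a bounded Borel $(1,1)$-form $\alpha$, put $\langle\alpha,\mu\rangle:=\int_G\tr_W\alpha\,d\mu(W)$.

\begin{Def}
The measure $\mu$ is {\bf $m$-harmonic} if $\langle\ddb f,\mu\rangle=0$ for all $f\in C^\infty(X,\R)$.
\end{Def}

\begin{Lem}\label{Lem:duality}
Let $\beta$ be a continuous form such that $\langle\beta,\mu\rangle>0$ for every $m$-harmonic probability measure $\mu$. Then $\beta+\ddb f>_m0$ for some $f\in C^\infty(X,\R)$.
\end{Lem}

\begin{proof}
Otherwise, the affine space of functions $W\mapsto\tr_W(\beta+\ddb f)$ misses the open cone of positive functions in $C^0(G)$. By Hahn--Banach, some probability measure $\mu$ satisfies $\langle\beta+\ddb f,\mu\rangle\leq0$ for all $f$. Then $\mu$ is $m$-harmonic and $\langle\beta,\mu\rangle\leq0$, a contradiction.
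\end{proof}

\begin{Lem}\label{Lem:growth}
There is $C=C(X,\omega)$ such that $\bar\mu\leq C\,\Hc^{2m}$ for every $m$-harmonic probability measure $\mu$.
\end{Lem}

\begin{proof}
It suffices to show that $\bar\mu(B(x,r))\leq Cr^{2m}$ for all $x$ and all small $r$. We test against a perturbed Riesz kernel. Take coordinates centred at $x$ in which $\omega(x)$ is Euclidean, and put $s:=|z|^2$, $q:=s+r^2$. Uniformly in $x$ and $W$,
$$\tr_W\ddb s\geq m-C\sqrt s,\qquad \tr_W(i\partial s\wedge\bar\partial s)\leq s(1+C\sqrt s).$$
Put $C_1:=(m+1)C$ and $A:=3C_1$. Fix a small $r_1>0$, and for $r<r_1/2$ define $\Phi$ by $\Phi'(s)=q^{-m}e^{A\sqrt q}$ and $\Phi(r_1^2)=0$. On $\{|z|\leq r_1\}$ we have $-m\Phi'\leq s\Phi''\leq0$, hence
$$\tr_W\ddb\Phi(s)\geq\Phi'(s)\Big(\frac{mr^2}{q}+\frac{As}{2\sqrt q}-C_1\sqrt s\Big).$$
The right-hand side is non-negative for $s\geq r^2$, and at least $\frac m4(2r^2)^{-m}$ for $s\leq r^2$. Multiply $\Phi(s)$ by a fixed cut-off function, supported in $\{|z|<r_1\}$ and equal to $1$ on $\{|z|\leq r_1/2\}$. On the annulus, the Hessian of the product is bounded independently of $r$. Pairing with $\mu$ gives the claim.
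\end{proof}

\section{Regularisation of $m$-semi-positive $(1,1)$-currents}\label{section:regularisation}

Put $t(x,y):=\log d(x,y)^2$. For a function $h$ on $\R$ that vanishes near $-\infty$, we set $h(-\infty)=h'(-\infty)=0$. Everything in this section rests on the following statement, whose proof is postponed to the Appendix.

\begin{Prop}\label{Prop:sup}
Let $\varphi\in P_m(\chi)$ with $\varphi\leq0$, let $u$ be admissible and let $c,\eps>0$. There exist $t_0<0$ and $\kappa>0$ with the following property. Let $h\in C^\infty(\R)$ vanish near $-\infty$ and satisfy $0\leq h'\leq c$ and $0\leq h''\leq\kappa$. Let $B>-h(t_0)$. Then
\begin{equation}\label{eqn:psi}
\psi(x):=\max\Big\{B,\ \sup_{t(x,y)\leq t_0}\big[\varphi(y)-h(t(x,y))\big]\Big\}
\end{equation}
is semiconvex. Moreover, at every point $x$ where $\psi$ has a second-order expansion:

(a) if $\psi(x)=B$, then $H_\psi\geq0$;

(b) if $\psi(x)>B$ and the supremum is attained at $y$, then $\chi+H_\psi+h'(t(x,y))\,u+\eps\omega\geq_m0$.
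\end{Prop}

The supremum is always attained, because $\varphi$ is upper semi-continuous.

\subsection{Regularisation without loss}

We first need the theorem of [DP25a] for forms $\chi$ that are neither closed nor smooth.

\begin{The}\label{The:lossless}
Suppose that $\chi+\ddb\psi_0>_m0$ for some $\psi_0\in C^\infty(X)$. Let $\varphi\in P_m(\chi)$, and let $F:X\to\R\cup\{+\infty\}$ be lower semi-continuous with $\varphi<F$. Then there is $\psi'\in C^\infty(X)$ with $\varphi<\psi'<F$ and $\chi+\ddb\psi'>_m0$.
\end{The}

\begin{proof}
We may assume that $\psi_0=0$, $\chi\geq_m\delta\omega$ with $\delta>0$, and $\varphi\leq0$. By compactness, there are a continuous function $f<F$ and a constant $\gamma>0$ with $\varphi+4\gamma<f$. Choose $\rho>0$ such that $\varphi(y)\leq f(x)-3\gamma$ whenever $d(x,y)<\rho$. Then choose, in this order,
$$B<\min\{0,\min f-3\gamma\},\qquad \eta\in(0,1)\mbox{ with }\eta|B|<\gamma,\qquad \eps:=\eta\delta/4,\qquad c>0\mbox{ with }cu\leq\eps\omega,$$
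where $u$ is any admissible form.

Take a function $h\not\equiv0$ as in Proposition \ref{Prop:sup}. It tends to $+\infty$, so after a translation we have $h(\min\{t_0,\log\rho^2\})>-B$. The function (\ref{eqn:psi}) then satisfies
$$\max\{\varphi,B\}\leq\psi\leq\min\{0,f-3\gamma\},\qquad \chi+H_\psi\geq_m-2\eps\omega\ \mbox{ almost everywhere}.$$
Hence $\psi_1:=(1-\eta)\psi+\gamma$ lies between $\varphi+\gamma$ and $f-\gamma$, and
$$\chi+H_{\psi_1}=\eta\chi+(1-\eta)(\chi+H_\psi)\geq_m2\eps\omega.$$
We conclude by Lemma \ref{Lem:smoothing}.
\end{proof}

Let $f_j>\varphi$ be continuous functions decreasing to $\varphi$. Applying the theorem inductively with $F=\min\{f_j,\varphi_{j-1}\}$ produces smooth functions $\varphi_j$ that decrease to $\varphi$.

\subsection{Regularisation in an arbitrary class}

The main step is an integral inequality.

\begin{The}\label{The:integral}
Let $\chi$, $\varphi$, $u$, $c$ be as in Theorem \ref{The:main} and put $\nu:=\nu(\varphi,\cdot)$. Then
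$$\big\langle\chi+\min\{\nu,c\}\,u,\ \mu\big\rangle\geq0\qquad\mbox{for every }m\mbox{-harmonic measure }\mu.$$
\end{The}

\begin{proof}
We may assume that $\varphi\leq0$ and that $\mu$ has mass $1$. Fix $\eps>0$ and an integer $N\geq1$. Let $t_0,\kappa$ be given by Proposition \ref{Prop:sup}, and put $c_k:=kc/N$ for $0\leq k\leq N$.

\vspace{1ex}

{\bf Step 1: choice of the scales.} We define $b_N>a_N>b_{N-1}>\dots>a_1>b_0$ by descending induction, starting from $b_N:=t_0$. Given $b_k$, consider for $a<b_k$ the set
$$O_k(a):=\big\{x:\ \exists\,y\ \mbox{ with }\ a<t(x,y)<b_k\ \mbox{ and }\ \varphi(y)+c_k\big(b_k-t(x,y)\big)>1\big\}.$$
It is open, and it increases as $a\to-\infty$. If $\nu(x)<c_k$, then $\varphi(y)-c_k\,t(x,y)$ is unbounded above as $y\to x$, so $x\in O_k(a)$ for some $a$. We can therefore choose $a_k$ such that $O_k:=O_k(a_k)$ satisfies
$$\bar\mu\big(\{\nu<c_k\}\setminus O_k\big)\leq\eps/N.$$
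We then put $b_{k-1}:=a_k-2c/(N\kappa)$.

\vspace{1ex}

{\bf Step 2: choice of the penalty.} The gaps $[b_{k-1},a_k]$ are long enough for there to exist a smooth $h$ with $0\leq h''\leq\kappa$ and
$$h=0\mbox{ on }(-\infty,b_0],\qquad h'=c_k\mbox{ on }[a_k,b_k],\qquad h'=c\mbox{ on }[b_N,\infty).$$
Define $\psi$ by (\ref{eqn:psi}) with $B:=1-h(t_0)$.

Let $x\in O_k$ and let $y$ be as in the definition of $O_k$. Then
$$\varphi(y)-h(t(x,y))=\varphi(y)+c_k\big(b_k-t(x,y)\big)-h(b_k)>1-h(b_k)\geq B.$$
Hence $\psi(x)>B$. Since $\varphi\leq0$, every point $y'$ realising the supremum has $t(x,y')<b_k$, and so $h'(t(x,y'))\leq c_k$.

Let $\ell(x)$ be the least $c_k$ such that $x\in O_k$, and put $\ell(x):=c$ if there is no such $k$. This function is upper semi-continuous. We have
$$\chi+\ell u+\eps\omega+H_\psi\geq_m0\qquad\mbox{almost everywhere}.$$
Indeed, where $\psi>B$ this follows from Proposition \ref{Prop:sup}(b). Where $\psi=B$ we have $\ell=c$, and it follows from (a) and $\chi+cu\geq_m0$.

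\vspace{1ex}

{\bf Step 3: integration.} Let $\ell'\geq\ell$ be continuous. Applying Lemma \ref{Lem:smoothing} and pairing with $\mu$, we get $\langle\chi+\ell'u+\eps\omega,\mu\rangle\geq0$. Letting $\ell'$ decrease to $\ell$ gives the same inequality for $\ell$.

Outside $\bigcup_k(\{\nu<c_k\}\setminus O_k)$, a set of $\bar\mu$-measure at most $\eps$, we have $\ell\leq\min\{\nu,c\}+c/N$. Since $\ell\leq c$ everywhere,
$$\big\langle\chi+\min\{\nu,c\}\,u,\ \mu\big\rangle\geq-m\eps-\Big(\frac cN+c\eps\Big)\sup_G\tr_Wu.$$
Let $\eps\to0$ and $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{The:main}]
Put $\chi_j:=\chi+\lambda u+\omega/j$, and let $\mu$ be an $m$-harmonic probability measure. By Lemma \ref{Lem:growth}, $\min\{\nu,c\}\leq\lambda$ holds $\bar\mu$-almost everywhere. Theorem \ref{The:integral} therefore gives $\langle\chi_j,\mu\rangle\geq m/j$. By Lemma \ref{Lem:duality}, $\chi_j$ satisfies the hypothesis of Theorem \ref{The:lossless}. Since $\varphi\in P_m(\chi_j)$, that theorem provides inductively smooth functions $\varphi_j\in P_m(\chi_j)$ with $\varphi<\varphi_j<\min\{f_j,\varphi_{j-1}\}$.
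\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:lossless}]
We have $\psi\in P_m(\chi-\delta\omega)$ for some $\delta>0$. Theorem \ref{The:main} with $\lambda=0$ gives a smooth $\psi_0$ with $\chi+\ddb\psi_0>_m0$. Now apply Theorem \ref{The:lossless}.
\end{proof}

\subsection{Sharpness}

\begin{Ex}\label{Ex:sharp}
Let $1\leq m<n$. On $\Proj^m$, consider $\omega_{FS}=\ddb\log(1+|z|^2)$ and the bundle $E:=\mathcal O(-1)^{\oplus(n-m)}$ with its standard metric, whose curvature is $-\omega_{FS}\otimes\mathrm{Id}$. Let $\pi:X\to\Proj^m$ be the projective completion of $E$, and let $V$ be the zero section. For $\zeta\in E$, put
$$\omega:=\ddb\log(1+|\zeta|^2)+\pi^\star\omega_{FS},\qquad\chi:=\omega-2\pi^\star\omega_{FS},\qquad\varphi:=\log\frac{|\zeta|^2}{1+|\zeta|^2}.$$
The form $\omega$ extends to a K\"ahler metric on $X$, and $\varphi$ extends smoothly to $X\setminus V$. We have
$$\chi+\ddb\varphi=\ddb\log|\zeta|^2-\pi^\star\omega_{FS}\geq0.$$
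The Lelong number of $\varphi$ is $1$ on $V$ and $0$ elsewhere. Moreover, $\omega_{|V}=\omega_{FS}=-\chi_{|V}$.

The splitting $T^{1,0}X_{|V}=T^{1,0}V\oplus E$ is holomorphic and orthogonal. Hence $K_v(\xi)\geq-|\xi|^2$ for $\xi\in T^{1,0}V$ and every unit vector $v$. Given $\eta>0$, define $u$ along $V$ as $(1+\eta)\omega$ plus a large multiple of the metric of $E$. Then $K_v+u$ is positive definite along $V$. Gluing with a large multiple of $\omega$, we obtain an admissible form $u$ whose pull-back to $V$ is $(1+\eta)\omega_{FS}$.

Suppose that $\chi+\ddb\varphi_j\geq_m-\theta u-\omega/j$ for all $j$, with $\varphi_j$ smooth and $\theta\geq0$ constant. Multiplying by $\omega^{m-1}$ and integrating over $V$, we get $\theta(1+\eta)\geq1$. As $\eta$ is arbitrary, the coefficient of $\lambda u$ in Theorem \ref{The:main} cannot be lowered. The value $\theta=0$ is excluded as well, although $\nu$ vanishes outside a set of finite $\Hc^{2m}$-measure.
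\end{Ex}

\section{Analytic singularities when $m=n-1$}\label{section:divisors}

In this section, $\omega$ is K\"ahler, $n\geq2$, $m=n-1$ and $\Hc:=\Hc^{2n-2}$. We fix an admissible form $u=A\omega$. Unless stated otherwise, constants $C$ depend only on $(X,\omega)$.

A measure $\mu$ on $G$ defines a positive $(1,1)$-current $R_\mu$ by
$$\langle R_\mu,\Phi\rangle:=\int_G\Phi(W)\,d\mu(W),\qquad\mbox{where}\quad\Phi_{|W}=\Phi(W)\,\frac{\omega^{n-1}_{|W}}{(n-1)!}.$$
Its trace measure is $\bar\mu$, and $\langle R_\mu,\alpha\wedge\omega^{n-2}\rangle=(n-2)!\,\langle\alpha,\mu\rangle$. Thus $\mu$ is $m$-harmonic exactly when $\partial\bar\partial R_\mu\wedge\omega^{n-2}=0$. The key fact is that such a measure sees the Lelong numbers of a potential only along divisors.

\begin{Prop}\label{Prop:decomposition}
Let $\chi$ be smooth, $\varphi\in P_m(\chi)$, and $\mu$ an $m$-harmonic measure. Then $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2$ $m$-harmonic, where:

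(i) $R_{\mu_1}=\sum_i\theta_i[Y_i]$ for at most countably many prime divisors $Y_i$ and constants $\theta_i>0$;

(ii) $\nu(\varphi,\cdot)=0$ holds $\bar\mu_2$-almost everywhere.
\end{Prop}

We derive Theorem \ref{The:divisors} and Corollary \ref{Cor:NM} from this proposition first, and prove it afterwards.

\subsection{The divisorial part of a current}

We use the density theorem [Mat95, Theorem 6.9]. Let $\sigma$ be a finite positive measure, put $\vartheta_\sigma(x):=\limsup_{r\to0}r^{2-2n}\sigma(B(x,r))$, and let $S$ be a Borel set and $a>0$. If $\vartheta_\sigma\leq a$ on $S$, then $\sigma(S)\leq Ca\,\Hc(S)$. If $\vartheta_\sigma\geq a$ on $S$, then $a\,\Hc(S)\leq C\sigma(S)$.

\begin{Lem}\label{Lem:density}
Let $\chi$ be smooth, $\varphi\in P_m(\chi)$ and $\sigma:=(\chi+\ddb\varphi)\wedge\omega^{n-1}$. For every Borel set $S$,
$$\int_S\nu(\varphi,x)\,d\Hc(x)\leq C\sigma(S).$$
\end{Lem}

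\begin{proof}
Green's formula gives $\varphi(y)\geq-C\int d(y,y')^{2-2n}d\sigma(y')-O(1)$. Averaging over $y\in B(x,r)$, we obtain
$$\sup_{B(x,r)\setminus\{x\}}\varphi\geq-C\int\big(r+d(x,y')\big)^{2-2n}d\sigma(y')-O(1).$$
If $\vartheta_\sigma(x)<a$, the integral is at most $Ca\log(1/r)+O(1)$ as $r\to0$. Hence $\nu\leq C\vartheta_\sigma$. The density theorem now shows that $\Hc(\{\nu=\infty\})=0$. Applying it to the sets $S\cap\{2^k\leq\nu<2^{k+1}\}$, $k\in\mathbb Z$, and summing, we get the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{The:divisors}]
(i) The current $T$ is closed and of order zero, so it is a normal current of dimension $2n-2$. Its restrictions to Borel sets are therefore flat. By the support theorems for flat currents [Fed69, 4.1.15--4.1.20], $T$ has no mass on analytic sets of codimension at least $2$, and $\one_DT=\theta[D]$ for some function $\theta\in L^1_{loc}(D_{reg})$. Taking traces shows that $\theta\geq0$.

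The current $T\wedge\omega^{n-2}$ is closed and positive. By the Skoda--El Mir theorem [Dem97, III.2], so is $\one_DT\wedge\omega^{n-2}$. Hence $d\theta\wedge\omega^{n-2}=0$ on the connected $(n-1)$-fold $D_{reg}$, and $\theta$ is constant.

The mass of $T$ is finite and the volumes of divisors are bounded below. So only finitely many $a_D$ exceed any given positive number. We order the $D_j$ so that $a_j:=a_{D_j}$ is non-increasing, and add zero terms if the family is finite. Then $a_j\to0$.

\vspace{1ex}

(ii) Put $g_j:=a_j\log|s_{D_j}|^2$. By the Poincar\'e--Lelong formula, there is a smooth form $\chi^{(k)}$ such that $\varphi^{(k)}:=\varphi-\sum_{j\leq k}g_j$ satisfies
$$\chi^{(k)}+\ddb\varphi^{(k)}=T-2\pi\sum_{j\leq k}a_j[D_j]=\one_{X\setminus(D_1\cup\dots\cup D_k)}\,T\geq_m0.$$
We normalise $\varphi^{(k)}$ so that it lies in $P_m(\chi^{(k)})$. The identity $\varphi=\varphi^{(k)}+\sum_{j\leq k}g_j$ then holds everywhere, since both sides are quasi-subharmonic.

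The coefficient of the above current along any prime divisor is at most $a_{k+1}$. By Lemma \ref{Lem:density}, $\nu(\varphi^{(k)},\cdot)\leq Ca_{k+1}$ holds $\Hc$-almost everywhere on each prime divisor. By Proposition \ref{Prop:decomposition}, it holds $\bar\mu$-almost everywhere for every $m$-harmonic measure $\mu$. Put $\eps_k:=CAa_{k+1}+1/k$. Theorem \ref{The:integral} and Lemma \ref{Lem:duality} show that $\chi^{(k)}+\eps_k\omega$ satisfies the hypothesis of Theorem \ref{The:lossless}.

Let $f_k>\varphi$ be continuous functions decreasing to $\varphi$. We apply Theorem \ref{The:lossless} inductively to $\varphi^{(k)}$, with
$$F_k:=\min\Big\{f_k-\sum_{j\leq k}g_j,\ \psi_{k-1}-g_k\Big\},$$
omitting the second term when $k=1$. This function is lower semi-continuous, and it exceeds $\varphi^{(k)}$ because $\varphi<f_k$ and $\varphi^{(k-1)}<\psi_{k-1}$. We obtain a smooth $\psi_k$ with $\varphi^{(k)}<\psi_k<F_k$ and $\chi^{(k)}+\ddb\psi_k\geq_m-\eps_k\omega$. The last left-hand side is the smooth form in the statement, and $\varphi\leq\varphi_k\leq\min\{f_k,\varphi_{k-1}\}$.
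\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:NM}]
The conditions are clearly necessary. Conversely, let $\varphi\in P_m(\chi-\delta\omega)$ with $\delta>0$. Decompose an $m$-harmonic probability measure as $\mu=\mu_1+\mu_2$ by Proposition \ref{Prop:decomposition}. The hypothesis on divisors gives $\langle\chi,\mu_1\rangle>0$ unless $\mu_1=0$. Theorem \ref{The:integral} gives $\langle\chi,\mu_2\rangle\geq m\delta\,\mu_2(G)$. Hence $\langle\chi,\mu\rangle>0$, and Lemma \ref{Lem:duality} applies.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:decomposition}}

We may assume that $\mu$ has mass $1$. The current $R_\mu$ need not be closed, but we have the following substitute.

\begin{Lem}\label{Lem:energy}
For every smooth real $(2n-3)$-form $\eta$, one has $|\langle R_\mu,d\eta\rangle|\leq C\,\|d\eta\|_{L^2}$.
\end{Lem}

\begin{proof}
For real $(1,1)$-forms, put $(\alpha,\gamma):=\int_X\alpha\wedge\gamma\wedge\omega^{n-2}$. Let $\Nc$ be the space of smooth real $(1,1)$-forms $\gamma$ with $\partial\bar\partial\gamma\wedge\omega^{n-2}=0$. Let $\Nc^+\subset\Nc$ consist of the positive definite ones. Note that $\omega\in\Nc^+$.

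\vspace{1ex}

{\bf Step 1: the estimate for smooth forms.} Let $\gamma\in\Nc^+$. Choose a smooth function $f$ such that $\gamma':=\gamma-\ddb f$ has constant trace. This constant is a fixed multiple of $(\omega,\gamma)$. By Stokes' theorem, $(\ddb f,\gamma)=(\ddb f,\ddb f)=0$. Therefore
$$0\leq(\gamma,\gamma)=(\gamma',\gamma')=(n-2)!\int_X\big((\Lambda_\omega\gamma')^2-|\gamma'|^2\big)\,dV_\omega,$$
and so $\|\gamma'\|_{L^2}\leq C(\omega,\gamma)$.

We may assume that $d\eta\neq0$. Write the $(n-1,n-1)$-component of $d\eta$ as $\beta\wedge\omega^{n-2}$. Then $(\beta,\gamma)=\int_X d\eta\wedge\gamma'$, so $|(\beta,\gamma)|\leq C_1\|d\eta\|_{L^2}\,(\omega,\gamma)$ with $C_1=C_1(X,\omega)>0$. Consequently, the form
$$\widetilde\chi:=\beta+2C_1\|d\eta\|_{L^2}\,\omega$$
satisfies $(\widetilde\chi,\gamma)>0$ for all $\gamma\in\Nc^+$.

\vspace{1ex}

{\bf Step 2: $P_m(\widetilde\chi)$ is not empty.} We argue as in [Lam99]. The subspace $\Nc_0:=\{\gamma\in\Nc:(\widetilde\chi,\gamma)=0\}$ contains no positive definite form. By Hahn--Banach, there is a real $(1,1)$-current $S$ such that $(S,\cdot)$ vanishes on $\Nc_0$ and is positive on positive definite forms. The second property implies $S\geq_{n-1}0$. Rescale $S$ so that $(S,\omega)=(\widetilde\chi,\omega)$. Then $S-\widetilde\chi$ annihilates $\Nc=\Nc_0\oplus\R\omega$.

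Solve $\Lambda_\omega\ddb\widetilde\varphi=\Lambda_\omega(S-\widetilde\chi)$. The current $S-\widetilde\chi-\ddb\widetilde\varphi$ annihilates $\Nc$ and all forms $f\omega$. Every smooth $\gamma$ is a sum of two such forms, since the equation $\ddb f\wedge\omega^{n-1}=\ddb\gamma\wedge\omega^{n-2}$ is solvable. Hence $S=\widetilde\chi+\ddb\widetilde\varphi$. The distribution $\widetilde\varphi$ is quasi-subharmonic, so it defines an element of $P_m(\widetilde\chi)$.

\vspace{1ex}

{\bf Step 3: conclusion.} Theorem \ref{The:integral}, Lemma \ref{Lem:growth} and Lemma \ref{Lem:density} give, in turn,
$$\langle\widetilde\chi,\mu\rangle\geq-mA\int_X\nu(\widetilde\varphi,\cdot)\,d\bar\mu\geq-C\int_X\nu(\widetilde\varphi,\cdot)\,d\Hc\geq-C\int_X\widetilde\chi\wedge\omega^{n-1}.$$
Since $\int_X\beta\wedge\omega^{n-1}=\int_Xd\eta\wedge\omega=0$, the last term is at least $-C\|d\eta\|_{L^2}$. Thus
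$$\langle R_\mu,d\eta\rangle=(n-2)!\,\langle\beta,\mu\rangle\geq-C\|d\eta\|_{L^2}.$$
Replacing $\eta$ by $-\eta$ completes the proof.
\end{proof}

\begin{Lem}\label{Lem:closed}
Let $Z:=\{\varphi=-\infty\}$. The positive current $\one_ZR_\mu$ is closed.
\end{Lem}

\begin{proof}
We use cut-off functions in the spirit of El Mir's theorem. In this proof, constants $C'$ may also depend on $\chi$ and on the test form $\eta$. Apply Theorem \ref{The:lossless} to $\chi$ plus a large multiple of $\omega$. We get smooth functions $\varphi_j$ decreasing to $\varphi$ with $\ddb\varphi_j\geq_m-C'\omega$. After subtracting a constant, $\varphi_j\leq0$. For $k\geq1$, the function $g:=e^{\varphi_j/k}$ takes values in $(0,1]$ and satisfies
$$\ddb(g^2)\geq_m4\,i\partial g\wedge\bar\partial g-\frac{2C'}{k}\,\omega.$$
Pairing with $\mu$, and also integrating against $\omega^{n-1}$, we find
$$\int_G|dg_{|W}|^2\,d\mu(W)\leq\frac{C'}k,\qquad\|dg\|^2_{L^2}\leq\frac{C'}k.$$
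The first bound and the Cauchy--Schwarz inequality give $|\langle R_\mu,dg\wedge\eta\rangle|\leq C'k^{-1/2}$. Applying Lemma \ref{Lem:energy} to $(1-g)\eta$ and using the second bound, we obtain
$$|\langle R_\mu,(1-g)\,d\eta\rangle|\leq C'\big(k^{-1/2}+\|1-g\|_{L^2}\big).$$
Let $j\to\infty$ and then $k\to\infty$. The functions $1-g$ converge pointwise and boundedly to $\one_Z$, and $Z$ has zero volume. Hence $\langle\one_ZR_\mu,d\eta\rangle=0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{Prop:decomposition}]
By Siu's decomposition theorem [Siu74],
$$\one_ZR_\mu=\sum_i\theta_i[Y_i]+R',$$
where $R'$ is closed and positive, and its Lelong numbers vanish outside a countable union of analytic sets of codimension at least $2$. The trace measure of $R'$ is at most $\bar\mu\leq C\Hc$, and its density $\vartheta$ vanishes $\Hc$-almost everywhere. By the density theorem, $R'$ has no mass on sets that are $\sigma$-finite for $\Hc$. This applies to $Y:=\bigcup_iY_i$ and, by Lemma \ref{Lem:density}, to $\{\nu>0\}$.

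Let $\mu_1$ be the part of $\mu$ lying over $Z\cap Y$, and put $\mu_2:=\mu-\mu_1$. Then $R_{\mu_1}=\sum_i\theta_i[Y_i]$ is closed, so $\mu_1$ and $\mu_2$ are $m$-harmonic. Finally, $\{\nu>0\}\subset Z$ and $\one_ZR_{\mu_2}=R'$. Hence $\bar\mu_2(\{\nu>0\})=0$.
\end{proof}

\section{Appendix}\label{section:Appendix}

Here we prove Proposition \ref{Prop:sup}, for an arbitrary Hermitian metric and any $m$. For nearby points $x,y$, let $U:T^{1,0}_xX\to T^{1,0}_yX$ be the parallel transport of the Chern connection along the minimising geodesic. It is a complex linear isometry, so it preserves $m$-semi-positivity. The Levi form of $t$ on $X\times X$ blows up along the diagonal, but the next lemma shows that it stays bounded above on the graph of $U$.

\begin{Lem}\label{Lem:Levi}
There is $C=C(X,\omega)$ such that, for all sufficiently close points $x\neq y$, some unit vector $v\in T^{1,0}_xX$ satisfies, for every $\xi\in T^{1,0}_xX$,
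$$|\partial t\,(\xi,U\xi)|\leq C|\xi|,\qquad(\ddb t)(\xi,U\xi)\leq-K_v(\xi)+C\,d(x,y)\,|\xi|^2.$$
Here $(\xi,U\xi)$ is a tangent vector to $X\times X$ at $(x,y)$.
\end{Lem}

\begin{proof}
Let $|\xi|=1$. We work in one of finitely many charts, with the holomorphic coordinates $(x,w)$ on $X\times X$ given by $w:=y-x$. Write the Chern connection as $D_\xi s=ds(\xi)+\Gamma(\xi,s)$, so that $\Tor(\xi,w)=\Gamma(\xi,w)-\Gamma(w,\xi)$. The equation of parallel transport shows that $(\xi,U\xi)$ has components $(\xi,\zeta)$, where
$$\zeta=U\xi-\xi=-\Gamma(w,\xi)+O(|w|^2).$$

We have $d(x,y)^2=|w|^2_{\omega(x)}+E(x,w)$, where $E$ is smooth and vanishes to order three along $w=0$. Thus
$$t=\log|w|^2_{\omega(x)}+\log\big(1+E/|w|^2_{\omega(x)}\big).$$
A derivative of the second term involving $p$ differentiations in $w$ is $O(|w|^{1-p})$. Since $\zeta=O(|w|)$, that term contributes $O(|w|)$ to both quantities in the statement.

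For the first term, choose a local holomorphic vector field $s$ with $s(x)=w$ and $ds(\xi)=\zeta$. The quantities to be computed are then
$$\partial\log|s|^2(\xi)=\frac{\langle D_\xi s,s\rangle}{|s|^2},\qquad(\ddb\log|s|^2)(\xi)=-\frac{\langle\Theta(\xi,\bar\xi)s,s\rangle}{|s|^2}+\frac{|D_\xi s|^2}{|s|^2}-\frac{|\langle D_\xi s,s\rangle|^2}{|s|^4}.$$
As $D_\xi s=\zeta+\Gamma(\xi,w)=\Tor(\xi,w)+O(|w|^2)$, the lemma holds with $v:=w/|w|_{\omega(x)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:sup}]
Put $t_0:=\log r_0^2$, where $r_0$ is so small that $d^2$ is smooth and Lemma \ref{Lem:Levi} applies on $\{d\leq3r_0\}$. Further conditions on $r_0$ and $\kappa$ appear below.

\vspace{1ex}

{\bf Step 1: semiconvexity.} Let $0\leq\theta\leq1$ be a smooth function on $X\times X$, equal to $1$ on $\{d\leq r_0\}$ and to $0$ on $\{d\geq2r_0\}$. The function $P:=\theta\,h(t)+(1-\theta)\,h(t_0)$ is smooth on $X\times X$, because $h(t)$ vanishes near the diagonal. If $d(x,y)\geq r_0$, then $\varphi(y)-P(x,y)\leq-h(t_0)<B$. Therefore
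$$\psi(x)=\max\Big\{B,\ \sup_{y\in X}\big[\varphi(y)-P(x,y)\big]\Big\}.$$
This is a finite-valued supremum of functions of $x$ with uniformly bounded second derivatives, so it is semiconvex.

\vspace{1ex}

{\bf Step 2: the Hessian.} Let $\psi$ have a second-order expansion at $x$. If $\psi(x)=B$, then $x$ is a minimum point of $\psi$, which proves (a).

Suppose that $\psi(x)>B$ and that the supremum is attained at $y$. Then $d(x,y)<r_0$. Let $\tau$ be the second-order Taylor polynomial of $\psi$ at $x$ plus $\delta|z-x|^2$, with $\delta>0$. Then $\psi\leq\tau$ near $x$, with equality at $x$. In a chart, define the holomorphic map $f(y'):=x+U^{-1}(y'-y)$, where $U=\mathrm{Id}$ if $y=x$. For $y'$ near $y$, the definition of $\psi$ gives
$$\varphi(y')\leq\tau(f(y'))+h\big(t(f(y'),y')\big),$$
with equality at $y'=y$.

Let $W\subset T^{1,0}_xX$ be an $m$-plane with orthonormal basis $e_1,\dots,e_m$. We apply Lemma \ref{Lem:test} at $y$ on the plane $UW$, whose orthonormal basis is $(Ue_i)$, and let $\delta\to0$. This yields
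$$0\leq\tr_{UW}\chi(y)+\tr_WH_\psi(x)+\sum_{i=1}^m\Big[h'\,(\ddb t)(e_i,Ue_i)+h''\,|\partial t(e_i,Ue_i)|^2\Big],$$
where $h'$ and $h''$ are evaluated at $t(x,y)$, and the sum is absent if $y=x$. By Lemma \ref{Lem:Levi} and the admissibility of $u$, the sum is at most
$$h'\,\tr_Wu+m\,(Ccr_0+C^2\kappa).$$
Choose $r_0$ and $\kappa$ so small that $Ccr_0+C^2\kappa\leq\eps/2$. By the uniform continuity of $\chi$, we can also arrange that $|\tr_{UW}\chi(y)-\tr_W\chi(x)|\leq m\eps/2$ whenever $d(x,y)<r_0$. These choices do not depend on $h$ or $B$, and they give
$$\tr_W\big(\chi+H_\psi+h'u+\eps\omega\big)\geq0\qquad\mbox{at }x.$$
This proves (b).
\end{proof}

\vspace{2ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{0.8ex}

[AFS08] D. Azagra, J. Ferrera, B. Sanz --- {\it Viscosity solutions to second order partial differential equations on Riemannian manifolds} --- J. Differential Equations {\bf 245} (2008).

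[BK07] Z. B\l{}ocki, S. Ko\l{}odziej --- {\it On regularization of plurisubharmonic functions on manifolds} --- Proc. Amer. Math. Soc. {\bf 135} (2007), 2089--2093.

[Buc99] N. Buchdahl --- {\it On compact K\"ahler surfaces} --- Ann. Inst. Fourier {\bf 49} (1999), 287--302.

[ChX25] J. Cheng, Y. Xu --- {\it Viscosity solution to complex Hessian equations on compact Hermitian manifolds} --- J. Funct. Anal. {\bf 289} (2025), art. 110936.

[CIL92] M. G. Crandall, H. Ishii, P.-L. Lions --- {\it User's guide to viscosity solutions of second order partial differential equations} --- Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

[CT23] I. Chiose, M. Toma --- {\it Positive currents on non-K\"ahlerian surfaces} --- Math. Res. Lett. {\bf 30} (2023).

[Dem82] J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete} --- Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.

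[Dem92] J.-P. Demailly --- {\it Regularization of closed positive currents and intersection theory} --- J. Alg. Geom. {\bf 1} (1992), 361--409.

[Dem94] J.-P. Demailly --- {\it Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection} --- Aspects Math. {\bf E26}, Vieweg (1994), 105--126.

[Dem97] J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book.

[Die06] N. Q. Dieu --- {\it $q$-Plurisubharmonicity and $q$-pseudoconvexity in $\C^n$} --- Publ. Mat. {\bf 50} (2006), 349--369.

[DNN26] T.-C. Dinh, D.-B. Nguyen, V.-A. Nguy\^en --- {\it Siu's analyticity theorem for positive pluriharmonic currents} --- arXiv:2606.29680.

[DP25a] S. Dinew, D. Popovici --- {\it $m$-Positivity and Regularisation} --- arXiv preprint, October 2025.

[DP25b] S. Dinew, D. Popovici --- {\it $m$-Pseudo-effectivity and a Monge-Amp\`ere-Type Equation for Forms of Positive Degree} --- arXiv:2510.27362.

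[Fed69] H. Federer --- {\it Geometric Measure Theory} --- Springer, 1969.

[FLZZ26] J. Fu, X. Li, D. Zhang, Z. Zhang --- {\it Nakai-Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds} --- arXiv:2609.40238.

[FS05] J. E. Forn{\ae}ss, N. Sibony --- {\it Harmonic currents of finite energy and laminations} --- Geom. Funct. Anal. {\bf 15} (2005), 962--1003.

[FZZ26] J. Fu, D. Zhang, Z. Zhang --- {\it A numerical criterion for the $2$-Hessian equation on compact K\"ahler manifolds} --- arXiv:2607.11296.

[HL83] F. R. Harvey, H. B. Lawson --- {\it An intrinsic characterization of K\"ahler manifolds} --- Invent. Math. {\bf 74} (1983), 169--198.

[HL13a] F. R. Harvey, H. B. Lawson --- {\it $p$-Convexity, $p$-plurisubharmonicity and the Levi problem} --- Indiana Univ. Math. J. {\bf 62} (2013), 149--169.

[HL13b] F. R. Harvey, H. B. Lawson --- {\it The equivalence of viscosity and distributional subsolutions for convex subequations: a strong Bellman principle} --- Bull. Braz. Math. Soc. {\bf 44} (2013).

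[HLP20] F. R. Harvey, H. B. Lawson, S. Pli\'s --- {\it The Richberg technique for subsolutions} --- arXiv:2005.04033.

[Lam99] A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263--285.

[LN15] H. C. Lu, V. D. Nguyen --- {\it Degenerate complex Hessian equations on compact K\"ahler manifolds} --- Indiana Univ. Math. J. {\bf 64} (2015), 1721--1745.

[Mat95] P. Mattila --- {\it Geometry of Sets and Measures in Euclidean Spaces} --- Cambridge Univ. Press, 1995.

[Siu74] Y.-T. Siu --- {\it Analyticity of sets associated to Lelong numbers and the extension of closed positive currents} --- Invent. Math. {\bf 27} (1974), 53--156.

[Sul76] D. Sullivan --- {\it Cycles for the dynamical study of foliated manifolds and complex manifolds} --- Invent. Math. {\bf 36} (1976), 225--255.

[Ver10] M. Verbitsky --- {\it Plurisubharmonic functions in calibrated geometry and $q$-convexity} --- Math. Z. {\bf 264} (2010), 939--957.

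}

\end{document}
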